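\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Id}{Id}

\title{Homoclinic orbits and centralizers of\\
$C^1$-generic conservative diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bonatti, Crovisier and Wilkinson:
a $C^1$-generic volume-preserving or symplectic diffeomorphism commutes with
no $C^1$ diffeomorphism other than its own powers. The distortion estimates
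and conservative extension theorems of the earlier proofs are replaced by
one use of Anosov's closing lemma, which produces periodic orbits passing
exactly once near a given homoclinic point.

\vskip 2mm
\begin{description}
\item[\bf Key words:] Trivial centralizer, homoclinic class, conservative
dynamics, generic diffeomorphism.
\end{description}
\end{abstract}

\section*{Introduction}

Throughout, $M$ is a compact connected manifold without boundary. The
symmetries of a diffeomorphism $f\in\Diff^1(M)$ form a group, its
\emph{centralizer}
$$C(f)=\{g\in\Diff^1(M): gf=fg\}.$$
The centralizer is called \emph{trivial} when it is reduced to
$\{f^n:n\in\ZZ\}$. These notions make sense in each group $\Diff^r(M)$, and
they are the subject of one of Smale's problems.

\begin{ques}[\cite{Sm}]
How large is the set of diffeomorphisms with trivial centralizer? In
particular, is it residual in $\Diff^r(M)$?
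\end{ques}

Here \emph{residual} means that the complement is a countable union of nowhere
dense sets. Among the known answers are the following:
\begin{itemize}
\item on the circle, for $r\geq2$, the centralizer is trivial on an open and
dense set \cite{Ko};
\item there are similar results for several classes of hyperbolic $C^\infty$
diffeomorphisms \cite{PY1,PY2};
\item for $r=1$, triviality is generic among Axiom~A diffeomorphisms
\cite{To}, and indeed in all of $\Diff^1(M)$ \cite{BCW3}, although it does not
hold on an open and dense set \cite{BCW1,BCVW}.
\end{itemize}
This note is about the conservative version of the question.

\subsection*{A) Generic conservative diffeomorphisms}

We write $\Diff^1_\mu(M)$ and $\Symp^1(M)$ for the groups of $C^1$
diffeomorphisms preserving, respectively, a given volume form $\mu$ and a given
symplectic form. Both carry the $C^1$ topology. Our purpose is to give a new
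proof of the main genericity theorem of Bonatti, Crovisier and Wilkinson in
\cite{BCW1}.

\begin{theo}[\cite{BCW1}]\label{t.main}
Assume that $\dim M\geq2$.
\begin{enumerate}
\item[(a)] For $f$ in a residual subset of $\Diff^1_\mu(M)$, the centralizer
$C(f)$ is trivial.
\item[(b)] For $f$ in a residual subset of $\Symp^1(M)$, the centralizer
$C(f)$ is trivial.
\end{enumerate}
\end{theo}

The elements of $C(f)$ are not assumed to be conservative. We treat the two
cases together: from now on $\omega$ stands for either the volume form or the
symplectic form, $\Diff^1_\omega(M)$ for the corresponding group, and
$\dim M\geq 2$.

Let $P$ be a hyperbolic periodic orbit of $f$. A \emph{transverse homoclinic
point} of $P$ is a point of $M\setminus P$ at which $W^s(P)$ and $W^u(P)$
intersect transversally. The \emph{homoclinic class} $H(P)$ is the closure of
the set formed by $P$ and these points. The heart of our proof is the following
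statement, which involves neither genericity nor an invariant form.

\begin{theo}\label{t.class}
Let $f\in\Diff^1(M)$, and let $g$ be a homeomorphism of $M$ that commutes with
$f$ and satisfies $g(Q)=Q$ for every hyperbolic periodic orbit $Q$ of $f$.
Then for each homoclinic class $H(P)$ there is $n\in\ZZ$ such that $g=f^n$ on
$H(P)$.
\end{theo}

It is well known that the hypothesis on $g$ is generically automatic (see for
instance \cite{BCW2,RV}). We include a proof.

\begin{prop}\label{p.periodic}
There is a residual set $\cR\subset\Diff^1_\omega(M)$ such that $g(Q)=Q$
whenever $f\in\cR$, $g\in C(f)$, and $Q$ is a hyperbolic periodic orbit of $f$.
\end{prop}

To reach the whole manifold we quote, as the earlier proofs do, the theorem of
Bonatti--Crovisier (for a volume form) and Arnaud--Bonatti--Crovisier (for a
symplectic form).

\begin{theo}[{\cite[Th\'eor\`eme 1.3]{BC}, \cite{ABC}}]\label{t.global}
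There is a residual set $\widetilde\cR\subset\Diff^1_\omega(M)$ such that each
$f\in\widetilde\cR$ has a hyperbolic periodic orbit $P$ with $H(P)=M$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $f\in\cR\cap\widetilde\cR$ and $g\in C(f)$. By
Proposition~\ref{p.periodic}, Theorem~\ref{t.class} applies to $g$. Hence $g$
is a power of $f$ on $H(P)=M$.
\end{proof}

\subsection*{B) Relation to earlier work}

The proof in \cite{BCW1} shows that a symmetry is a power of $f$ along an
invariant manifold of a periodic point, and takes from \cite{BC,ABC} the
density of that manifold. Orbits in the invariant manifold are told apart by an
unbounded distortion property. One must first prove that this property is
generic among contractions of a ball, and then extend $C^1$ perturbations of
the invariant manifold to conservative perturbations of $M$. The published
version \cite{BCW2} shortens the first step by an argument of Togawa \cite{To},
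and keeps the second, which uses generating functions smoothed by convolution.
Both versions also need Proposition~\ref{p.periodic}. Here the distortion
property and the extension theorems disappear, and Section~\ref{s.class} takes
their place. (The examples with large centralizer in \cite{BCW1} are
independent of Theorem~\ref{t.main}, and we do not revisit them.)

The principle that a symmetry preserving all periodic orbits is a power of the
map is not new. For shifts of finite type it goes back to Boyle and Krieger
\cite{BK}. The work closest to ours is that of Rocha and Varandas \cite{RV}.
They prove the principle for expansive homeomorphisms with the periodic gluing
orbit property, and combine it with the genericity of distinct eigenvalues to
treat hyperbolic basic sets, including volume-preserving Anosov
diffeomorphisms. We follow the same plan. For vector fields, Bonomo and
Varandas \cite{BV} have used dense hyperbolic periodic orbits to obtain trivial
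centralizers on homoclinic classes and for generic conservative flows.

Theorem~\ref{t.class} could be deduced from \cite{RV} by filling out the class,
which need not be expansive, with an increasing sequence of horseshoes. The
proof in \cite{RV} writes $g(q)=f^{n(q)}(q)$ at the periodic points, and its
main step is a uniform bound on $n(q)$. Our argument needs no horseshoes, no
expansivity and no such bound: the exponent is read off at a single homoclinic
point.

\subsection*{Structure of the paper}
Section~\ref{s.class} contains the proof of Theorem~\ref{t.class}, and
Section~\ref{s.periodic} that of Proposition~\ref{p.periodic}. The two sections
are independent.

\section{Symmetries of a homoclinic class}\label{s.class}

Suppose that a symmetry $h$ of $f$ fixes a point $x$ and preserves a periodic
orbit $Q$. If one point of $Q$ is very close to $x$ while all the others stay
away from $x$, then continuity forces $h$ to fix that point. Since $h$ commutes
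with $f$, it then fixes every point of $Q$. We will see that, when $x$ is a
transverse homoclinic point, such an orbit $Q$ can be made to pass near any
other transverse homoclinic point.

In this section $f$ is an arbitrary $C^1$ diffeomorphism, $\cO(z)$ is the full
$f$-orbit of $z$, and $d$ is a Riemannian distance on $M$.

\subsection{Closing up homoclinic orbits}

We use two textbook facts about hyperbolic sets; see \cite[Chapter 6]{KH}.

\begin{itemize}
\item[H1.] \emph{The union $K$ of a hyperbolic periodic orbit $P$ and of the
orbits of finitely many transverse homoclinic points of $P$ is a compact
hyperbolic set. The points of $K\setminus P$ are non-periodic, and isolated
in $K$.}
\item[H2.] (Anosov's closing lemma.) \emph{Let $K$ be a compact hyperbolic set
and $\delta>0$. There is $\eps>0$ with the following property. If
$z_0,\dots,z_\ell=z_0$ are points of $K$ with $d(f(z_i),z_{i+1})<\eps$ for
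$0\leq i<\ell$, then there is a hyperbolic periodic point $q\in M$ such that
$f^\ell(q)=q$ and $d(f^i(q),z_i)<\delta$ for $0\leq i<\ell$.}
\end{itemize}

In H1 the splitting is $T_zW^s(P)\oplus T_zW^u(P)$, which is continuous on $K$
by the inclination lemma. In a metric adapted to $P$, the one-step hyperbolic
estimates therefore hold at all but finitely many points of $K$, and an orbit
meets each exceptional point at most once. In H2 the set $K$ need not be
locally maximal, since $q$ is not required to lie in $K$. The orbit of $q$ is
hyperbolic because so is every compact invariant set in a small enough
neighborhood of $K$.

\begin{lemm}\label{l.once}
Let $x$ be a transverse homoclinic point of a hyperbolic periodic orbit $P$.
Let $y$ be either a point of $P$ or a transverse homoclinic point of $P$ outside
$\cO(x)$, and set
$$K=P\cup\cO(x)\cup\cO(y),\qquad \rho=\tfrac12\, d(x,K\setminus\{x\})>0.$$
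Then for every $\delta\in(0,\rho)$ there is a hyperbolic periodic point
$q\in B(x,\delta)$ such that:
\begin{enumerate}
\item $\cO(q)$ lies in the $\delta$-neighborhood of $K$ and meets
$B(y,\delta)$;
\item $\cO(q)\cap B(x,\rho)=\{q\}$.
\end{enumerate}
\end{lemm}

\begin{proof}
By H1, the set $K$ is hyperbolic and $\rho>0$. Let $\eps$ be given by H2 for
$K$ and $\delta$, and fix $p\in P$. The forward and backward orbits of $x$ and
of $y$ all come arbitrarily close to $p$. So there are integers
$a,b,a',b'\geq1$ such that $f^{-a}(x)$, $f^{b}(x)$, $f^{-a'}(y)$ and
$f^{b'}(y)$ belong to $B(p,\eps/2)$. Let $z_0,\dots,z_\ell$ be the sequence
$$x,\dots,f^{b-1}(x),\quad f^{-a'}(y),\dots,f^{b'-1}(y),\quad
f^{-a}(x),\dots,x,$$
made of three orbit segments in $K$. Its two jumps are smaller than $\eps$, so
H2 provides a hyperbolic periodic point $q\in B(x,\delta)$. Item~1 holds because
the $z_i$ lie in $K$ and one of them is $y$.

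Since $x$ is not periodic and $x\notin\cO(y)$, we have $z_i\neq x$ for
$0<i<\ell$. For these indices,
$$d(f^i(q),x)\geq d(z_i,x)-d(f^i(q),z_i)>2\rho-\delta>\rho.$$
As $f^\ell(q)=q$, this gives item~2.
\end{proof}

\subsection{Proof of Theorem~\ref{t.class}}

If $P$ has no transverse homoclinic point, then $H(P)=P$. In this case pick
$p\in P$; we have $g(p)=f^n(p)$ for some $n$, and $g=f^n$ on $P$ by commutation.
Otherwise, fix a transverse homoclinic point $x$ of $P$.

\medskip
\noindent\emph{Find the exponent.}
Apply Lemma~\ref{l.once} with $y\in P$ and with a sequence $\delta_k\to0$. We
obtain hyperbolic periodic points $q_k\to x$. By hypothesis $g(q_k)$ belongs to
$\cO(q_k)$, so it is within $\delta_k$ of the compact set $P\cup\cO(x)$. In the
limit, $g(x)\in P\cup\cO(x)$. But $g$ is injective and $g(P)=P$, so
$g(x)\notin P$. Therefore $g(x)=f^n(x)$ for some $n\in\ZZ$.

The homeomorphism $h=f^{-n}g$ commutes with $f$, preserves each hyperbolic
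periodic orbit, and fixes $x$. In particular it is the identity on
$\overline{\cO(x)}=P\cup\cO(x)$.

\medskip
\noindent\emph{Carry it to the other homoclinic points.}
Let $y\notin\cO(x)$ be a transverse homoclinic point of $P$. Apply
Lemma~\ref{l.once} to $x$, $y$ and a sequence $\delta_k\to0$. We obtain new
hyperbolic periodic points $q_k\to x$, with a radius $\rho$ that does not depend
on $k$. Since $h(q_k)\to h(x)=x$, for large $k$ we have
$$h(q_k)\in\cO(q_k)\cap B(x,\rho)=\{q_k\}.$$
Thus $h$ fixes $q_k$, and by commutation it fixes every point of $\cO(q_k)$. One
of these points lies in $B(y,\delta_k)$. Hence $y$ is a limit of fixed points of
$h$, and $h(y)=y$.

So $h$ is the identity on a dense subset of $H(P)$, and $g=f^n$ on $H(P)$.
\qed

\section{Periodic orbits of generic conservative\\ diffeomorphisms}
\label{s.periodic}

For a periodic point $p$ of $f$ with minimal period $\tau$, let $\lambda(f,p)$
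be the spectral radius of $D_pf^\tau$. We prove Proposition~\ref{p.periodic} by
showing that, generically, this number distinguishes the hyperbolic periodic
orbits of any given period.

\subsection{Changing one spectral radius}

\begin{lemm}\label{l.perturb}
Let $p,q$ be hyperbolic periodic points of $f\in\Diff^1_\omega(M)$ with distinct
orbits. There is a continuous path $(f_t)_{t\geq0}$ in $\Diff^1_\omega(M)$, with
$f_0=f$, such that $\cO(p)$ and $\cO(q)$ remain hyperbolic periodic orbits of
$f_t$ and
$$\lambda(f_t,p)=e^t\lambda(f,p),\qquad \lambda(f_t,q)=\lambda(f,q).$$
\end{lemm}

\begin{proof}
Let $\tau$ be the minimal period of $p$, and let $E^u\oplus E^s$ be the
hyperbolic splitting of $A=D_pf^\tau$, with dimensions $u$ and $s$. Both are
positive, since $|\det A|=1$. Define a linear map $L$ of $T_pM$ by
$$L=\Id\ \text{ on }E^u,\qquad L=-\tfrac us\,\Id\ \text{ on }E^s.$$
The maps $e^{tL}$ preserve $\omega_p$. For a volume form this holds because $L$
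has trace zero. For a symplectic form, letting $k\to\pm\infty$ in
$\omega_p(v,w)=\omega_p(A^kv,A^kw)$ shows that $E^s$ and $E^u$ are isotropic.
Hence $u=s$, and $e^{tL}=e^t\Id\oplus\, e^{-t}\Id$ is symplectic.

Take a coordinate ball $B$ centered at $p$ in which $\omega$ has constant
coefficients, so small that it contains no other point of $\cO(p)\cup\cO(q)$.
In these coordinates the linear vector field $X(v)=Lv$ preserves $\omega$. So
$i_X\omega$ is closed, and equals $d\beta$ for a smooth form $\beta$ on $B$. Let
$\chi$ be a smooth function with compact support in $B$, equal to $1$ near $p$.
The equation
$$i_Y\omega=d(\chi\beta)$$
defines a smooth vector field $Y$ on $M$, supported in $B$ and equal to $X$ near
$p$. Its flow $(\varphi_t)$ preserves $\omega$, since $i_Y\omega$ is closed.

Set $f_t=\varphi_t\circ f$. The map $\varphi_t$ fixes $p$ with derivative
$e^{tL}$, and is the identity near every other point of $\cO(p)\cup\cO(q)$. Thus
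both orbits are unchanged, as is the derivative along $\cO(q)$, while
$D_pf_t^\tau=e^{tL}A$. The unstable eigenvalues of $A$ have been multiplied by
$e^t$ and the stable ones by $e^{-tu/s}$, which proves the lemma.
\end{proof}

\subsection{The Baire argument: proof of Proposition~\ref{p.periodic}}

For $\tau\geq1$, let $\cZ_\tau\subset\Diff^1_\omega(M)\times M\times M$ be the
set of triples $(f,p,q)$ such that $p$ and $q$ are hyperbolic periodic points of
$f$, of minimal period $\tau$, with distinct orbits. By the implicit function
theorem, each point of $\cZ_\tau$ has an open neighborhood in $\cZ_\tau$ that is
the graph of a continuous map $f\mapsto(p_f,q_f)$ over an open set
$\cU\subset\Diff^1_\omega(M)$. As $\cZ_\tau$ is second countable, we can cover it
by countably many such graphs.

For each of these graphs, consider the set
$$\{f\in\cU:\lambda(f,p_f)=\lambda(f,q_f)\}.$$
It is closed in $\cU$, by continuity of the spectral radius. It also has empty
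interior. Indeed, if $f$ belongs to it, apply Lemma~\ref{l.perturb} to $p_f$ and
$q_f$: for small $t>0$ the triple $(f_t,p_f,q_f)$ is still on the graph, and its
two spectral radii differ. So the set is nowhere dense. Removing these countably
many sets, for all $\tau$, leaves a residual set
$\cR\subset\Diff^1_\omega(M)$.

Now let $f\in\cR$ and $g\in C(f)$, and let $p$ be a hyperbolic periodic point of
$f$ of minimal period $\tau$. Then $g(p)$ also has minimal period $\tau$, and
$$D_{g(p)}f^\tau=D_pg\circ D_pf^\tau\circ(D_pg)^{-1}.$$
So $g(p)$ is hyperbolic and $\lambda(f,g(p))=\lambda(f,p)$. Since $f\in\cR$, the
triple $(f,p,g(p))$ cannot lie in $\cZ_\tau$. This means that $g(p)\in\cO(p)$,
and therefore $g(\cO(p))=\cO(p)$. \qed

\begin{rema}
This section applies word for word to $\Diff^r_\omega(M)$ with the $C^r$
topology, $1\leq r\leq\infty$. By Theorem~\ref{t.class}, every $C^1$ symmetry of
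a $C^r$-generic conservative diffeomorphism $f$ is thus a power of $f$ on each
homoclinic class. The $C^1$ topology is needed only in Theorem~\ref{t.global}.
\end{rema}

\end{document}
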